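\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Blow-up for Cahn-Hilliard systems]{Finite time blow-up for quartic Cahn-Hilliard systems on every smooth or conic manifold of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44; 35C06; 35K58; 34M40; 35R01}

\begin{abstract}
We construct self-similar singularities for Cahn-Hilliard systems with the usual coercive quartic potentials, including the standard model of a ternary mixture. In every sufficiently large dimension, smooth data blow up in finite time at any prescribed regular point of any compact manifold, with or without conical tips. This includes flat tori and smooth Euclidean domains. It also gives blow-up in dimension two, on an explicit surface with cusps. The profile rotates in the space of concentrations. It is obtained, without numerical computation, from a single resonance that cancels a Stokes multiplier.
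\end{abstract}

\keywords{Cahn-Hilliard systems, self-similar blow-up, supercritical parabolic equations, manifolds with conical singularities.}
\maketitle

\section{Introduction}

Let $\BB$ be a compact connected {\em conic manifold} of dimension $d$. Thus $\BB$ is a smooth Riemannian manifold away from finitely many tips, near which the metric is $d\varrho^2+\varrho^2h(\varrho)$, with $h(\varrho)$, $0\le\varrho<1$, a smooth family of metrics on a closed manifold. There may be no tips at all. We also allow $\BB$ to be a smooth bounded domain in $\R^d$. In each case $\Delta$ is the Laplacian defined by the Dirichlet integral on $H^1(\BB)$, so that on a domain it carries the Neumann condition.

We study the Cahn-Hilliard system
\begin{equation}\label{CH}
\partial_tu+\Delta^2u=\Delta\big(\nabla F(u)\big),\qquad u(0)=u_0,
\end{equation}
for a function $u$ with values in $\R^m$, where
\begin{equation}\label{F}
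F(u)=\tfrac14|u|^4+(\text{a polynomial of degree at most three}).
\end{equation}
One example is $F=\frac14(1-|u|^2)^2$, which for $m=1$ gives the equation of a binary mixture. Another is the standard model of a ternary mixture with equal surface tensions, see \cite{BL}, \cite{Ey}. Its concentrations $c_i=\frac13+u_i$ satisfy $c_1+c_2+c_3=1$, and $F=\frac12\sum c_i^2(1-c_i)^2$. Since $\sum u_i^4=\frac12|u|^4$ on the plane $\sum u_i=0$, this is \eqref{F} with $m=2$.

By a solution we mean a mild solution that is bounded on compact time intervals. It exists for a short time, is unique, and is classical away from the tips, see Section \ref{kernels}. The coercive energy $\int\frac12|\nabla u|^2+F(u)$ decreases along the flow. The question is whether solutions are therefore global, as they are in low dimensions. For $m\ge2$ we answer it in the negative, whatever the geometry of $\BB$. We regard $\CC$ as the plane of the first two coordinates in $\R^m$.

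\begin{theorem}\label{main}
There is a $d_0$ such that for every $d\ge d_0$ one can find $\omega>0$ and a smooth radial function $Q:\R^d\to\CC$, with $Q\not\equiv0$ and $|Q(r)|\le C(1+r)^{-1}$, having the following properties.\\
{\em (i)} The function
\begin{equation}\label{ustar}
u_*(r,t)=(-t)^{-\frac14-i\omega}\,Q\big(r(-t)^{-\frac14}\big)
\end{equation}
solves $\partial_tu+\Delta^2u=\Delta(|u|^2u)$ on $\R^d\times(-\infty,0)$.\\
{\em (ii)} Let $m\ge2$, let $F$ satisfy \eqref{F} and let $\dim(\BB)=d$. Let $o$ be a regular interior point of $\BB$ and put $r=\operatorname{dist}(\cdot,o)$. Then there are $T,\delta>0$ and a smooth $u_0$, supported in any prescribed neighborhood of $o$, such that the solution of \eqref{CH} exists on $[0,T)$ and
\begin{equation}\label{asym}
\|u(t)-u_*(r,t-T)\|_{L^\infty(\BB)}\le C(T-t)^{-\frac14+\delta},\qquad 0\le t<T.
\end{equation}
In particular, $(T-t)^{1/4}\|u(t)\|_{L^\infty(\BB)}\to\max|Q|>0$ as $t\to T$.
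\end{theorem}

If conical tips are replaced by cusps, the same singularity appears in dimension two.

\begin{corollary}\label{cusp}
Let $n\ge d_0-1$ be an integer, $m\geq 2$, and let $F$ satisfy \eqref{F}. On the surface $(0,\pi)\times\mathbb S^1$ with metric $d\varrho^2+\sin^{2n}(\varrho)\,d\theta^2$, some smooth bounded initial datum gives a solution of \eqref{CH} that becomes unbounded in finite time.
\end{corollary}

The proof gives no numerical value for $d_0$. It needs two components, because the profile rotates, and we make no claim for $m=1$. What follows for the binary equation is that no argument which applies equally to systems can prove global existence in all dimensions, even on a flat torus.

{\em Related work}. For $m=1$, global existence on smooth domains of dimension at most three goes back to Elliott and Zheng \cite{EZ}. Critical growth is studied in \cite{CR}. The $L^\infty$ bound of Caffarelli and Muler \cite{CM} holds in any dimension, but for nonlinearities of linear growth. On conic manifolds, short time solutions were found by Roidos and Schrohe \cite{RS}. Lopes and Roidos then obtained smoothing in every dimension and global existence for $d=2,3$ in \cite{LR1}, and attractors and convergence for $d=2,3$ in \cite{LR2}. Their restriction on the dimension is the starting point of this paper. The self-similar blow-up described in \cite{AG} concerns the opposite sign of the nonlinearity, for which the energy is unbounded below. We know of no published example of blow-up for \eqref{CH} with a coercive polynomial potential.

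The closest results concern defocusing dispersive equations. Blow-up was proved for wave systems with a specially designed potential by Tao \cite{Ta}, for the Schr\"odinger equation by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, and for the complex wave equation by Shao, Wei and Zhang \cite{SWZ1}. The real wave equation followed recently \cite{CIP}, \cite{SWZ2}. The rotating ansatz \eqref{ustar} is familiar from the complex Ginzburg-Landau equation, see \cite{PS}.

Our argument uses two large parameters, first $\omega$ and then $d$. In the variable $s=r^2/2d$ the radial Laplacian tends to $\partial_s$ as $d\to\infty$, and the profile equation becomes a second order equation. Decay on the real axis is not enough for one of its solutions to persist in finite dimension. We show that decay along the imaginary axis is enough, given nondegeneracy. This amounts to the vanishing of a Stokes multiplier, a type of selection principle known from \cite{KS}. The linear equation has a nonzero multiplier. For large $\omega$, the cubic term changes it through exactly one resonance on the ray $\arg s=\pi/4$, and the two contributions can be made to cancel. We compute the change with normal forms and averaging through resonance, as in \cite{Ke}. This is done in Section \ref{limit}. Section \ref{finite} returns to finite $d$. Section \ref{manifold} places the singularity on $\BB$ by a topological choice of finitely many unstable modes, in the spirit of \cite{BK}, \cite{MZ}.

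\subsection*{Notation}
We write $\langle s\rangle=1+|s|$ and $U^*(s)=\overline{U(\bar s)}$, and set
$$
\eps=\frac2d,\qquad \Delta_\eps=\partial_s+\eps s\partial_s^2,\qquad\beta=\frac14+i\omega,\qquad\lambda=4\omega .
$$
Then $\Delta_\eps$ is the radial Laplacian of $\R^d$ in the variable $s=r^2/2d$.

\section{The profile equation in infinite dimension}\label{limit}

Theorem \ref{main} (i) asks for a solution of
\begin{equation}\label{P}
\Delta_\eps^2U+\frac s2U'+\beta U=\alpha\,\Delta_\eps(U^2U^*)
\end{equation}
with $\alpha=1$. Any $\alpha>0$ will do, after multiplying $U$ by $\sqrt\alpha$. We treat $\alpha\in\CC$ as an unknown and impose the normalization
$$
\ell(U):=\tfrac12e^{\pi\lambda/8}\big(U(0)+2\lambda^{-1/2}e^{i\pi/4}U'(0)\big)=1.
$$

\begin{proposition}\label{limitprofile}
Let $\eps=0$ and $\kappa=\frac12\log\frac43$. For all large $\lambda$ there is a solution $(U,\alpha)$ of \eqref{P} with $\ell(U)=1$, depending continuously on $\lambda$, such that:\\
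{\em (i)} $U$ is holomorphic near the closed set $\Sigma=\{|\arg s|\le\frac\pi4\}\cup\{\re s\ge0,\,|s|\ge S\}$. On $\Sigma$ we have $|U|\le C\langle s\rangle^{-1/2}$ and $|U'|\le C\langle s\rangle^{1/2}$. Here $S$ and $C$ are locally uniform in $\lambda$.\\
{\em (ii)} $\alpha=\alpha_0e^{-i\kappa\lambda}+o(1)$ as $\lambda\to\infty$, with a constant $\alpha_0\ne0$.\\
{\em (iii)} Suppose that $(\dot U,\dot\alpha)$ solves the real linearization of \eqref{P} at $(U,\alpha)$, that $\ell(\dot U)=0$, and that $\dot U,\dot U'$ are polynomially bounded on $\Sigma$. Then $(\dot U,\dot\alpha)=0$.
\end{proposition}

For the rest of this section a prime denotes the derivative in $x$, where
$$
s=2\sqrt\lambda\,e^{i\pi/4}x .
$$
The positive real and positive imaginary $s$-axes become the rays $\arg x=-\frac\pi4$ and $\arg x=\frac\pi4$. Put $U_1=e^{-\pi\lambda/8}U$, $U_2=e^{\pi\lambda/8}U^*$ and $\sigma_j=(-1)^j$. Then \eqref{P} and its conjugate read
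\begin{equation}\label{second}
U_j''+2i\lambda xU_j'+(i\lambda+\sigma_j\lambda^2)U_j=\sqrt\lambda\,\gamma_j\,(U_1U_2U_j)',\qquad j=1,2.
\end{equation}
Equivalently, $Y_j=(U_j,Z_j)$ satisfies
\begin{equation}\label{sys}
U_j'=-i\lambda(2xU_j+Z_j)+\sqrt\lambda\,\gamma_jU_1U_2U_j,\qquad Z_j'=-(1+i\sigma_j\lambda)U_j .
\end{equation}
The condition $\ell(U)=1$ gives initial values of the form
\begin{equation}\label{data}
(U_1,U_1')(0)=e^{-\pi\lambda/4}\big(1+b_1,\lambda(1-b_1)\big),\qquad (U_2,U_2')(0)=\big(1+b_2,i\lambda(1-b_2)\big).
\end{equation}
The parameters that come from \eqref{P} are
\begin{equation}\label{real}
(\gamma_1,\gamma_2)=2e^{i\pi/4}(\alpha,\bar\alpha),\qquad(b_1,b_2)=(b,\bar b),\qquad \alpha,b\in\CC.
\end{equation}
At first, however, we let $\gamma_1,\gamma_2,b_1,b_2$ vary independently in a fixed bounded set. All estimates as $\lambda\to\infty$ are uniform on that set.

\subsection{The linear problem}
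Let $R_j=\sqrt{x^2+\sigma_j}$ be positive for $x>1$. Continue it to $\re x>1$ and to the quadrant $-\frac\pi2\le\arg x\le0$. Define
$$
I_1=\int_1^xR_1,\qquad I_2=\int_0^xR_2,\qquad w_j=e^{\lambda\im(x^2/2-I_j)},\qquad H=\im(x^2-I_1-I_2),
$$
so that $w_1w_2=e^{\lambda H}$. For $|x|>1$ the function $x^2-I_1-I_2$ is a series in $x^{-2}$ with real coefficients. Hence
\begin{equation}\label{Hup}
|H(\rho e^{i\theta})|\le C|\theta|\rho^{-2},\qquad \rho\ge2 .
\end{equation}
On both sides of the quadrant, $H=0$ for $|x|\ge1$ and $H=-\int_{|x|}^1\sqrt{1-\tau^2}\,d\tau$ for $|x|\le1$. Poisson's formula in the variable $x^2$ therefore gives
\begin{equation}\label{Hdown}
H(x)\le-c\,\frac{|\im x^2|}{1+|x|^4},\qquad-\frac\pi2\le\arg x\le0 .
\end{equation}

For $\xi\ge0$ let $L_\xi$ be the path consisting of the segment $[0,\xi]$ followed by the half-line $\xi+e^{-i\pi/4}[0,\infty)$. Along it $\im I_j$ does not increase. On the half-line it decreases at a rate at least $|R_j|/\sqrt2$, because $-\frac\pi2\le\arg R_j\le0$ there.

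For $\gamma_j=0$, the substitution $U_j=e^{-i\lambda x^2/2}v$ turns \eqref{second} into Weber's equation $v''+\lambda^2R_j^2v=0$. The next lemma records its Liouville-Green approximation, taken along vertical lines, and its Airy approximation at the simple turning point $x=1$; see \cite[Chapters 6 and 11]{Ol}.

\begin{lemma}\label{weber}
Fix $x_1\in(1,2)$ and let $\gamma_1=\gamma_2=0$.\\
{\em (i)} On $\mathcal S=\{\re x\ge x_1,\ |\arg x|\le\frac\pi4\}$, equation \eqref{second} has solutions
$$
\varphi_j=R_j^{-1/2}e^{-i\lambda(x^2/2-I_j)}(1+O(\lambda^{-1})),\qquad
\psi_j=R_j^{-1/2}e^{-i\lambda(x^2/2+I_j)}(1+O(\lambda^{-1})).
$$
For them, $Z_j/U_j$ equals $-(x+R_j)$ and $-(x-R_j)$ respectively, up to $O(\lambda^{-1}|x|^{-1})$.\\
{\em (ii)} If $\tilde x$ precedes $x$ on $L_\xi\cap\{\re x\le2\}$, the propagator of $Y_j$ from $\tilde x$ to $x$ has norm at most $C\lambda^{1/3}w_j(x)/w_j(\tilde x)$.\\
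{\em (iii)} On these paths the solution with data \eqref{data} satisfies $|Y_j|\le C\lambda^{1/6}w_j$, and $|Y_j|\le Cw_j$ outside any fixed neighborhood of $1$. Up to errors $O(\lambda^{-1})$ in the coefficients, it is
$$
U_1=e^{-i\pi/4}\varphi_1+e^{i\pi/4}\psi_1,\qquad U_2=\varphi_2+b_2\psi_2 .
$$
\end{lemma}

On $\mathcal S$ we apply variation of constants to \eqref{sys}, with $U_j=a_j\varphi_j+c_j\psi_j$. This gives
\begin{equation}\label{ac}
\begin{aligned}
a_j'\varphi_j&=-\frac{x-R_j}{2R_j}\,(1+O(\lambda^{-1}))\sqrt\lambda\,\gamma_jU_1U_2U_j,\\
c_j'\psi_j&=\frac{x+R_j}{2R_j}\,(1+O(\lambda^{-1}))\sqrt\lambda\,\gamma_jU_1U_2U_j .
\end{aligned}
\end{equation}
For fixed $\lambda$ we have $|\varphi_j|\asymp|x|^{-1/2}$ on $\mathcal S$, whereas $\psi_j$ has Gaussian growth on $\arg x=\frac\pi4$. So the nonlinearity has to remove the coefficient $e^{i\pi/4}$ of $\psi_1$.

\subsection{Passage through the resonance}

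\begin{lemma}\label{shoot}
Put $X=\lambda^{1/6}$. There are $x_1>1$ and $\Gamma\ne0$ such that, for large $\lambda$, the solution of \eqref{sys}-\eqref{data} exists on $[0,X]$. The vector $y=(a_1,a_2,c_1,c_2)$ is $O(1)$ on $[x_1,X]$, and
\begin{equation}\label{out}
y(X)=\big(e^{-i\pi/4},\ 1,\ e^{i\pi/4}+\Gamma e^{i\kappa\lambda}\gamma_1,\ b_2\big)+o(1).
\end{equation}
For $\xi\le x_1$ the solution also continues along $L_\xi$ up to $\re x=2$, and $|Y_j|\le Cw_j$ at that point.
\end{lemma}

\begin{proof}
{\em Step 1: the turning point.} With $h=\lambda^{-1/2}$ and $Y=(Y_1,Y_2)$, system \eqref{sys} has the form
$$
h^2Y'=(A_0(x)+h^2A_1)Y+hN(Y).
$$
The eigenvalues of $A_0$ are $-i(x\pm R_j)$. The map $N$ is cubic and equivariant under $(Y_1,Y_2)\mapsto(zY_1,z^{-1}Y_2)$, $z\neq0$.

Consider the operator $P\mapsto DP\,A_0Y-A_0P$ on equivariant homogeneous polynomial maps of degree $2l+1\ge3$. At $x=1$ its eigenvalues have the form $-i(2l+n\sqrt2)$ with $n\in\mathbb Z$, so none is zero. It is thus invertible for all $l\le12$ on a disc $|x-1|\le2\eta$. We take $\eta<1/100$ and $x_1=1+\eta$.

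On this disc we remove the nonlinear terms of order $h,h^2,\dots,h^{12}$ in turn, by substitutions $Y\mapsto Y+h^lP_l(x,Y)$. Each substitution creates only nonlinear terms of higher order in $h$. By induction, the terms of order $h^l$ are equivariant and have degree at most $2l+1$. Their $j$-th component is therefore bounded by $C\tau^l|Y_j|$, where $\tau=h(1+|Y_1||Y_2|)$.

As long as $|Y_j|\le C\lambda^{1/6}w_j$, we have $\tau=O(\lambda^{-1/6})$ by \eqref{Hdown}. The new unknown $\widehat Y_j$ then differs from $Y_j$ by $O(\tau)|Y_j|$, and it solves the linear system with an error $O(\lambda\tau^{13})|\widehat Y_j|=O(\lambda^{-7/6})|\widehat Y_j|$.

On the parts of $L_\xi\cap\{\re x\le2\}$, $\xi\le x_1$, that lie outside the disc, $H\le-c<0$. There we put $\widehat Y=Y$. The nonlinear term, and the jumps of $\widehat Y_j$ at the boundary of the disc, are exponentially small relative to $|Y_j|$. By Duhamel's formula and Lemma \ref{weber} (ii), $\widehat Y_j$ differs from the linear solution by
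$$
O(\lambda^{\frac13-\frac76+\frac16})\,w_j=o(w_j).
$$
This closes the continuity argument. It proves the last assertion of the lemma, and also
\begin{equation}\label{in}
y(x_1)=(e^{-i\pi/4},1,e^{i\pi/4},b_2)+o(1).
\end{equation}

{\em Step 2: the interval $[x_1,K]$, for any fixed $K\geq2$.} For real $x$ and bounded $y$, \eqref{ac} says that each component of $y'$ is, up to $O(\lambda^{-1/2}x^{-1})$, a finite sum of terms
\begin{equation}\label{terms}
\sqrt\lambda\,g(x)\,e^{-i\lambda\Phi(x)}M(y),\qquad\Phi=x^2+n_1I_1+n_2I_2 .
\end{equation}
Here $M$ is a cubic monomial and $g$ is a symbol of order $-1$, that is, $g^{(k)}=O(x^{-1-k})$. One of $n_1,n_2$ is $\pm1$ and the other is $\pm1$ or $\pm3$.

Since $R_1<x<R_2$ and $R_1+R_2<2x$, the derivative $\Phi'=2x+n_1R_1+n_2R_2$ has no zero unless $(n_1,n_2)=(-3,-1)$. This phase, which we call $\Phi_*$, occurs only once: in $c_1'$, with
$$
M=a_1^2a_2,\qquad g=g_*:=\tfrac12\gamma_1(x+R_1)R_1^{-3/2}R_2^{-1/2}.
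$$
We have $\Phi_*''<0$, and $\Phi_*'$ vanishes at the point $x_*>x_1$ where $(x,R_1,R_2)=(5,1,7)/\sqrt{24}$. From $2I_j=xR_j+\sigma_j\log(x+R_j)$ we get
$$
\Phi_*(x_*)=\tfrac32\log\sqrt{3/2}-\tfrac12\log\sqrt6=-\kappa .
$$

Let $J(x)=\sqrt\lambda\int_{x_1}^xg_*e^{-i\lambda\Phi_*}$. It is bounded, by van der Corput's lemma. By stationary phase, $J=o(1)$ for $x<x_*$ and $J=\Gamma_0e^{i\kappa\lambda}\gamma_1+o(1)$ for $x>x_*$, locally uniformly, with a constant $\Gamma_0\ne0$.

Let $\tilde y$ be $y$ with $c_1$ replaced by $c_1-Ja_1^2a_2$. We work on the maximal interval on which $|\tilde y-\tilde y(x_1)|\le1$. The resonant term cancels, and
$$
\tilde y'=\sqrt\lambda\sum_{\Phi\ne\Phi_*}P_\Phi(x,J,\tilde y)\,e^{-i\lambda\Phi}+O(\lambda^{-1/2}),
$$
where $P_\Phi$ is smooth in $x$ and polynomial in $J,\tilde y$. Put
$$
\hat y=\tilde y+\lambda^{-1/2}\sum_{\Phi\ne\Phi_*}(i\Phi')^{-1}P_\Phi\, e^{-i\lambda\Phi}.
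$$
Up to $O(\lambda^{-1/2})$, the derivative $\hat y'$ is a finite sum of bounded terms $\widetilde P(x,J,\hat y)e^{-i\lambda(\Phi+\widetilde\Phi)}$, with $\Phi,\widetilde\Phi$ as in \eqref{terms}. In particular $\hat y$ is Lipschitz, uniformly in $\lambda$.

The derivative of $\Phi+\widetilde\Phi$ has the form $4x+n_1R_1+n_2R_2$. It has finitely many zeros in $[x_1,K]$, because $x,R_1,R_2$ are analytic and linearly independent. Remove small neighborhoods of these zeros and of $x_*$. On the remaining intervals, replace $J$ by its constant asymptotic value and integrate by parts. This shows that $\hat y-\hat y(x_1)=o(1)$. Hence the maximal interval is $[x_1,K]$. By \eqref{in}, formula \eqref{out} holds at $K$ in place of $X$, with $\Gamma=-i\Gamma_0$.

{\em Step 3: the interval $[K,X]$.} Call an expression
$$
\lambda^{1-l/2}g(x)e^{-i\lambda\Phi}M(y),\qquad\Phi=lx^2+n_1I_1+n_2I_2,
$$
a term of level $l\geq1$ if $M$ is a monomial and $g$ is a symbol of order $2l-3$. The terms \eqref{terms} have level one. In the expansion
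$$
\Phi'=(2l+n_1+n_2)x+\frac{n_2-n_1}{2x}-\frac{n_1+n_2}{8x^3}+\cdots
$$
the three displayed coefficients cannot all vanish. So $1/\Phi'$ is a symbol of order at most $3$ on $[K,\infty)$, if $K$ is large enough for the finitely many phases that occur below.

As long as $y$ is bounded, integrate a term of level $l$ by parts over a subinterval of $[K,X]$ and insert \eqref{terms} for $y'$. The result is $O((\lambda^{-1/2}X^2)^l)=O(\lambda^{-l/6})$ plus integrals of terms of level $l+1$. A term of level five has integral $O(\lambda^{-3/2}X^8)=O(\lambda^{-1/6})$. The remainder $O(\lambda^{-1/2}x^{-1})$ in $y'$ contributes $O(\lambda^{-1/2}\log\lambda)$. By continuity, $y-y(K)=O(\lambda^{-1/6})$ on $[K,X]$.
\end{proof}

\subsection{Matching at infinity}
Put $E_j=\psi_j/\varphi_j$ and $z_j=c_jE_j$, so that $U_j=(a_j+z_j)\varphi_j$. Then \eqref{ac} becomes
\begin{equation}\label{az}
a_j'=O(|x|^{-2})\,B\,\Pi_j,\qquad E_j\,(z_j/E_j)'=O(1)\,B\,\Pi_j ,
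\end{equation}
where $\Pi_j=(a_1+z_1)(a_2+z_2)(a_j+z_j)$ and $B=\sqrt\lambda\,\varphi_1\varphi_2$. The $O$-terms are holomorphic and do not depend on the unknowns. On $\mathcal S$,
\begin{equation}\label{BE}
|B|\le C\sqrt\lambda\,|x|^{-1}e^{\lambda H},\qquad|E_j|\asymp e^{2\lambda\im I_j}.
\end{equation}

\begin{lemma}\label{far}
Let $\Theta(\rho)=\min\{\rho^2/\lambda,\frac\pi4\}$ and $\mathcal R=\{\rho e^{i\theta}:\rho\ge X,\ -\frac\pi8\le\theta\le\Theta(\rho)\}$. For $a^0$ in a fixed bounded subset of $\CC^2$ and large $\lambda$, system \eqref{az} has a holomorphic solution on $\mathcal R$ with
$$
a(X)=a^0,\qquad|a-a^0|+|z|\le C\lambda^{-1/6}.
$$
It depends holomorphically on $(a^0,\gamma_1,\gamma_2)$ and continuously on $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{Hup} and \eqref{Hdown}, $\lambda H\le C$ on $\mathcal R$, and $H\le-c|\theta|\rho^{-2}$ where $\theta\le0$.

We integrate the equation for $a_j$ from $X$. The path follows a circular arc down to $\theta=-\frac\pi8$, then that ray, then a circular arc up to $x$. On an arc, $\int e^{\lambda H}d\theta\le C\rho^2/\lambda$. On the ray, $\int\rho^{-3}e^{-c\lambda/\rho^2}d\rho\le C/\lambda$. Thus $\int|B||x|^{-2}|dx|\le C\lambda^{-1/2}$.

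We integrate the equation for $z_j/E_j$ from infinity. The path leaves $x$ in the direction $e^{i\pi/4}$ and, if it meets the curve $\theta=\Theta(\rho)$, follows that curve outwards. Since $\arg R_j=\theta(1+O(\rho^{-2}))$, the function $2\lambda\im I_j$ increases along this path at a rate at least
$$
c\lambda\rho\,\Theta(\rho)\ge c'\min\{\rho^3,\lambda\rho\}.
$$
The ratio of $|B|$ to this rate is at most $C(\sqrt\lambda\,X^{-4}+\lambda^{-1/2})\le C\lambda^{-1/6}$.

By Cauchy's theorem both integrals define holomorphic functions of $x$. The resulting integral equations are therefore a contraction, with constant $O(\lambda^{-1/6})$, on the unit ball around $(a^0,0)$ in the space of bounded continuous functions on $\mathcal R$ that are holomorphic inside.
\end{proof}

\subsubsection*{Proof of Proposition \ref{limitprofile}}
Let $c^\infty(a^0,\gamma)=O(\lambda^{-1/6})$ be the value of $(c_1,c_2)$ at $X$ for the solution in Lemma \ref{far}. For the solution in Lemma \ref{shoot} define
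$$
\mathcal M=c(X)-c^\infty(a(X),\gamma)=\big(e^{i\pi/4}+\Gamma e^{i\kappa\lambda}\gamma_1,\ b_2\big)+o(1).
$$
This is holomorphic in the four parameters, so the error is also $o(1)$ in $C^1$. Now impose \eqref{real}. On a large ball, $\mathcal M$ is then $C^1$-close to an invertible real affine map of $(\alpha,b)$. It has a unique zero there, which is nondegenerate and continuous in $\lambda$. This zero satisfies (ii) with $\alpha_0=-1/(2\Gamma)$. For these parameters the solutions of Lemmas \ref{shoot} and \ref{far} coincide.

We continue this solution along each half-line of $L_\xi$. We start from $\xi$ if $\xi\ge x_1$, and from $\re x=2$ otherwise. At the starting point $a$ and $z$ are $O(1)$, by the two lemmas. Let $l$ be the distance from $\xi$, so that $|x|\asymp\xi+l$ and $H\le-cl(\xi+l)^{-3}$. Then
$$
\int|B||x|^{-2}\,dl\le C\sqrt\lambda\int_0^\infty(\xi+l)^{-3}e^{-c\lambda l/(\xi+l)^3}dl\le C\lambda^{-1/2}.
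$$
Moreover $2\lambda\im I_j$ decreases at a rate at least $c\lambda|x|$, and $|B|/(\lambda|x|)\le C\lambda^{-1/2}$. Integrating \eqref{az} forwards, we see that $a$ and $z$ stay bounded.

Hence $U_1,U_2$ are holomorphic on the sector $-\frac\pi4\le\arg x\le0$ and on $\mathcal R$, with $|U_j|\le C|\varphi_j|$ and $|Z_j|\le C|x\varphi_j|$ for large $|x|$. By \eqref{real} and uniqueness for the Cauchy problem, $e^{\pi\lambda/8}U_1$ and $e^{-\pi\lambda/8}U_2$ are complex conjugates for real $s\geq0$. Reflection in the real $s$-axis now defines $U$ on $\Sigma$ and proves (i).

For (iii), note that the Cauchy data of $\dot U$ correspond to a variation $\dot b$ in \eqref{data}. Thus $(\dot U,\dot U^*)$ is, up to the constant factors above, the derivative of the solution in Lemma \ref{shoot} in the direction $(\dot\alpha,\dot b)$. Subtract the derivative, in the same direction, of the solution in Lemma \ref{far} with $a^0=a(X)$. The latter derivative is bounded by Cauchy's estimate. The difference $(\dot a,\dot z)$ solves the homogeneous linearization of \eqref{az} and is polynomially bounded on $\arg x=\frac\pi4$. It satisfies $\dot a(X)=0$ and $\dot c(X)=d\mathcal M(\dot\alpha,\dot b)$.

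On that ray the diagonal growth rates of $\dot z_1,\dot z_2$ tend to $+\infty$, while all other coefficients are bounded. A solution with $|\dot z|>|\dot a|$ at a distant point therefore grows faster than any exponential. So the polynomially bounded solutions form a space of dimension at most two. This space is spanned by the $a^0$-derivatives of the solution in Lemma \ref{far}, and $\dot a(X)=0$ forces the difference to vanish. Hence $d\mathcal M(\dot\alpha,\dot b)=0$, which gives $\dot\alpha=\dot b=0$. \hfill$\square$

\section{The profile equation in large dimension}\label{finite}

Fix a compact interval $\mathcal I$ of large values of $\lambda$ on which $\alpha\neq0$ and a continuous argument of $\alpha$ changes by more than $3\pi$. This is possible by Proposition \ref{limitprofile} (ii). Constants may now depend on $\mathcal I$. Let
$$
\Omega=\{|s|<s_0\}\cup\{s\neq0:|\arg s|<\vartheta(|s|)\},
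$$
where $\vartheta$ is smooth and nondecreasing, equals $\frac\pi4$ on $[0,S]$ and equals $\frac\pi2$ on $[2S,\infty)$. For small $s_0<\frac12$ and all $\lambda\in\mathcal I$, the profiles of Proposition \ref{limitprofile} are holomorphic near $\overline\Omega$. Let $\mathcal H$ be the space of functions that are continuous on $\overline\Omega$ and holomorphic in $\Omega$, with
$$
\|f\|=\sup\langle s\rangle^{1/3}|f|<\infty.
$$

\begin{lemma}\label{green}
For small $\eps\ge0$, $\lambda\in\mathcal I$ and $f\in\mathcal H$, the equation
\begin{equation}\label{lin}
\Delta_\eps^2U+\frac s2U'+\beta U=f
\end{equation}
has a unique solution $U=G_\eps f$ with $U,sU'\in\mathcal H$. It satisfies
\begin{equation}\label{Gest}
\|U\|+\|\langle s\rangle U'\|\le C\|f\|,\qquad\|\eps sU''\|\le C\sqrt\eps\,\|f\|,\qquad\sup_{|s|\le R}|U''|\le C_R\|f\| .
\end{equation}
As $\eps\to0$, $G_\eps f-G_0f\to0$ in $C^1$ on bounded subsets of $\Omega$, uniformly for $\|f\|\le1$ and $\lambda\in\mathcal I$.
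\end{lemma}

\begin{proof}
{\em Step 1: uniqueness for $\eps=0$.} A solution of the homogeneous equation is entire. If it is polynomially bounded on $s=i\tau$, it is an eigenfunction of $-\partial_\tau^2+\frac\tau2\partial_\tau$ in $L^2(e^{-\tau^2/4}d\tau)$ with the nonreal eigenvalue $-\beta$. So it vanishes. In Steps 2 and 3 we let $\eps>0$.

{\em Step 2: bounded sets.} With $W=\Delta_\eps U$, equation \eqref{lin} is equivalent to
$$
U'=\mathcal AW,\qquad W'=\mathcal A\big(f-\tfrac s2U'-\beta U\big),\qquad \mathcal Ag(s)=\frac1\eps\int_0^s\Big(\frac\tau s\Big)^{1/\eps}g(\tau)\frac{d\tau}\tau .
$$
Every point of $\Omega$ is joined to $0$ by a path in $\Omega$ on which $|d\tau|\le C\,d|\tau|$. So $|\mathcal Ag(s)|\le C\sup_{|\tau|\le|s|}|g|$, uniformly in $\eps$. Volterra iteration gives a unique holomorphic solution for given $U(0)$ and $U'(0)=W(0)$. Using also $(1+\eps+\eps s\partial_s)U''=W'$, we obtain, for $|s|\le R$,
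\begin{equation}\label{local}
|U|+|U'|+|U''|+|\eps sU'''|\le C_R\,\mathcal D,\qquad\mathcal D=\|f\|+|U(0)|+|U'(0)| .
\end{equation}

{\em Step 3: the imaginary axis.} Put $s=\pm ie^\xi$ and $D=\partial_\xi$. Then \eqref{lin} reads
\begin{equation}\label{axis}
(\mu-\mathsf p(D))DU=2\mu(f-\beta U),\qquad\mathsf p(\theta)=(\theta-1)(1-2\eps+\eps\theta)(1-\eps+\eps\theta),
\end{equation}
with $\mu=e^{2\xi}/2$.

For a constant $\mu\ge1$, the equation $\mathsf p(\theta)=\mu$ has one real root,
$$
\theta_1\asymp\min\{\mu,(\mu/\eps^2)^{1/3}\}\le(\mu/\eps)^{1/2}.
$$
By Vieta's formulas the other two roots have real part $-(\eps^{-1}-2+\theta_1/2)$ and modulus $O(\eps^{-1}+\theta_1)$. Hence $\mu(\mu-\mathsf p(D))^{-1}=\prod_j(1-D/\theta_j)^{-1}$ is convolution with a kernel $k_\mu$ such that
\begin{equation}\label{kmu}
\int k_\mu=1,\qquad\int\big(|k_\mu|+\theta_1^{-1}|k_\mu'|\big)e^{\theta_1|\xi|/4}d\xi\le C .
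\end{equation}

Now consider \eqref{axis} on the whole line, with any Lipschitz coefficient such that $\mu\ge\mu_0$ and $|D\mu|\le2\mu$. Use the norm $[g]=\sup e^{\xi/3}|g|$, and assume $[U]+[DU]<\infty$. Freezing the coefficient at $\mu_*=\mu(\xi_0)$ gives
$$
DU=k_{\mu_*}*\Big(\frac{2\mu}{\mu_*}(f-\beta U)+\Big(1-\frac\mu{\mu_*}\Big)DU\Big).
$$
Evaluate this at $\xi_0$ and use \eqref{kmu}. The result is
$$
[DU+2\beta U]\le C[f]+C\theta_1(\mu_0)^{-1}([U]+[DU]).
$$
The operator $D+2\beta$ is invertible in this norm, because $\re(2\beta)=\frac12>\frac13$. For large $\mu_0$ and small $\eps$ we conclude, after also differentiating the convolution formula, that
\begin{equation}\label{line}
[U]+[DU]+\sqrt\eps\,[\mu^{-1/2}D^2U]\le C[f].
\end{equation}

For bounded $\mu$, existence on the line follows from \eqref{line} by the method of continuity, starting from a constant coefficient. For $\mu=\max\{\mu_0,e^{2\xi}/2\}$ it follows by truncating $\mu$ and passing to the limit. Thus, near each of the ends $\pm i\infty$, equation \eqref{lin} has a solution with $U,sU'=O(|s|^{-1/3})$. We call such a solution admissible at that end.

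For fixed $\eps>0$, the homogeneous equation has one solution asymptotic to $|s|^{-2\beta}$. It has three more with
$$
\log U\sim\tfrac32\varpi\,(|s|^2/2\eps^2)^{1/3},\qquad\varpi^3=1,
$$
see \cite[Chapter 5]{CL}. Only one of these four grows. So admissibility is one affine condition at each end.

Suppose that a solution from Step 2 is admissible at both ends. Cut it off near a fixed large value of $|s|$ and apply \eqref{line}. The commutator is $O(\mathcal D)$ by \eqref{local}. This proves \eqref{Gest} on $\partial\Omega$, with $\mathcal D$ in place of $\|f\|$. For fixed $\eps$, equation \eqref{lin} shows that $U$ and its derivatives are $O(\exp(C_\eps|s|^{2/3}))$ in $\Omega$. Since $\frac23<1$, the Phragm\'en-Lindel\"of principle extends the same estimates to all of $\Omega$.

{\em Step 4: conclusion.} For such solutions and small $\eps$ we have $\mathcal D\le C\|f\|$. Otherwise there is a sequence with $\eps\to0$, $\|f\|\to0$ and $|U(0)|+|U'(0)|=1$. By Montel's theorem a subsequence converges, and its limit contradicts Step 1.

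In particular, for $f=0$ only the zero solution is admissible at both ends. So the two affine conditions on $(U(0),U'(0))$ have exactly one solution. This defines $G_\eps$ for $\eps>0$ and proves \eqref{Gest}. A subsequential limit as $\eps\to0$ gives $G_0f$.

Finally, take any sequences $\eps_k\to0$, $\lambda_k\in\mathcal I$ and $\|f_k\|\le1$. By \eqref{Gest}, the differences $G_{\eps_k}f_k-G_0f_k$ are precompact in $C^1$ on bounded sets. Every limit is a bounded solution of the homogeneous equation, and so is zero by Step 1.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}, first part (the profile)}
Regard $\mathcal H\times\CC$ as a real Banach space and define
$$
\mathcal F_\eps(f,\alpha)=\big(f-\alpha\Delta_\eps(U^2U^*),\ \ell(U)-1\big),\qquad U=G_\eps f .
$$
By \eqref{Gest}, $|\Delta_\eps(U^2U^*)|\le C\langle s\rangle^{-1}\|f\|^3$, which is more decay than the norm requires. Together with the last assertion of Lemma \ref{green}, this shows that $\mathcal F_\eps\to\mathcal F_0$ in $C^1$ on bounded sets, uniformly for $\lambda\in\mathcal I$. The extra decay and the local bound for $U''$ also show that $D\mathcal F_0$ is a compact perturbation of the identity. These maps are continuous in $\lambda$, by the resolvent identity.

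Proposition \ref{limitprofile} (i) provides a continuous family of zeros of $\mathcal F_0$, with $f=\alpha(U^2U^*)'$. At these zeros $D\mathcal F_0$ is injective by (iii), and hence invertible. The implicit function theorem gives, for all small $\eps>0$, a continuous family of zeros $(f_\eps(\lambda),\alpha_\eps(\lambda))$ of $\mathcal F_\eps$, with $\alpha_\eps\to\alpha$ uniformly on $\mathcal I$. The argument of $\alpha_\eps$ changes by more than $2\pi$ on $\mathcal I$. Hence $\alpha_\eps(\lambda)>0$ for some $\lambda\in\mathcal I$.

For $\eps=2/d$ and this $\lambda$, put $Q(r)=\sqrt{\alpha_\eps}\,U(r^2/2d)$. This function is smooth and nonzero, and \eqref{ustar} solves the stated equation. By Cauchy's estimates, \eqref{P} gives $sU'+2\beta U=O(s^{-2})$ as $s\to+\infty$. So $U=O(s^{-1/2})$, that is, $Q=O(r^{-1})$. \hfill$\square$

\section{The Cahn-Hilliard system on conic manifolds}\label{manifold}

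\subsection{The bi-Laplacian semigroup}\label{kernels}
We need two standard facts about the kernels $K^j_t$ of $\Delta^je^{-t\Delta^2}$, $j=0,1$, for $0<t\le1$. First, for every $N$,
\begin{equation}\label{K1}
|K^j_t(p,p')|\le C_N\,t^{-\frac{d+2j}4}\big(1+t^{-1/4}\operatorname{dist}(p,p')\big)^{-N}.
\end{equation}
Indeed, the Sobolev inequality on $\BB$ gives $\|e^{t\Delta}\|_{L^2\to L^\infty}\le Ct^{-d/4}$, see \cite[Section 2.4]{Da}. Then \eqref{K1} follows from finite propagation speed for the wave equation, as in \cite{CGT}. That argument also shows that, near $o$, the kernels depend only on the local geometry, up to $O(t^\infty)$.

Second, in normal coordinates centered at $o$, the kernel $K_t^j$ differs from its Euclidean counterpart by at most $r(p)+t^{1/4}$ times the right side of \eqref{K1}. This is the estimate given by the Levi parametrix, see \cite[Chapter 9]{Fr}.

Balls of radius $\rho$ have volume $O(\rho^d)$, so $\|\Delta^je^{-t\Delta^2}\|_{L^\infty\to L^\infty}\le Ct^{-j/2}$. Consequently the equation
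$$
u(t)=e^{-t\Delta^2}u_0+\int_0^t\Delta e^{-(t-\tau)\Delta^2}\nabla F(u(\tau))\,d\tau,
$$
which defines mild solutions, is locally well posed in $L^\infty(\BB)$.

\subsection{Blow-up from smooth data}
Write $N(u)=|u|^2u$ on $\R^m$. Let $\mathcal X$ be the closure of $C_c^\infty(\R^d;\R^m)$ in the norm $\sup|v|/(1+r)$. Take $\Lambda\ge4$ with $\Lambda^{4i\omega}=1$, so that $u_*$ is invariant under $u\mapsto\Lambda^{-1}u(\cdot/\Lambda,\cdot/\Lambda^4)$. Put $I=[-1,-\Lambda^{-4}]$. For $v\in\mathcal X$ let $\psi$ solve
$$
\partial_t\psi+\Delta^2\psi=\Delta(N'(u_*)\psi)\quad\text{on }\R^d\times I,\qquad\psi(-1)=v,
$$
and define $\mathcal Lv=\Lambda^{-1}\psi(\cdot/\Lambda,-\Lambda^{-4})$.

\begin{lemma}\label{quasi}
For large $\Lambda$, the essential spectral radius of $\mathcal L$ on $\mathcal X$ is at most $\frac12$.
\end{lemma}

\begin{proof}
On $I$ we have $|N'(u_*)|\le C_\Lambda(1+r)^{-2}$. By \eqref{K1} on $\R^d$ and the singular Gr\"onwall inequality,
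$$
|\mathcal Lv|\le(C\Lambda^{-2}r+C_\Lambda)\|v\|_{\mathcal X},
$$
with $C$ independent of $\Lambda$. So the part of $\mathcal L$ outside a large ball has norm at most $\frac12$. The part inside the ball is compact, by parabolic smoothing.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}, second part (blow-up on $\BB$)}
Fix $\Lambda$ as in Lemma \ref{quasi}, and so large that $\|e^{-t\Delta^2}\|_{L^\infty\to L^\infty}\le\Lambda/4$ on $\BB$ for $t\le1$. Choose $q\in(\frac12,1)$ such that $\mathcal L$ has no spectrum of modulus $q$. The spectral projection $P$ for $|z|>q$ has finite rank. Choose a subspace $\mathcal Z\subset C_c^\infty$ that $P$ maps isomorphically onto its range. Below, $\eta\in(0,1)$ is chosen small and then $k_0$ is chosen large. The constants $C,C_1$ depend on neither.

{\em Step 1: a truncated equation.} Let $\chi,\chi_1$ be radial cut-off functions supported in a small normal ball around $o$, with $\chi=1$ near $o$ and $\chi_1=1$ on $\operatorname{supp}\chi$. Put $t_k=-\Lambda^{-4k}$. Let $\pi_a$ be the radial retraction of $\R^m$ onto the ball of radius $a$. For $\zeta\in\mathcal Z$ with $\|\zeta\|_{\mathcal X}\le1$, solve
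\begin{equation}\label{trunc}
\begin{aligned}
\partial_tu+\Delta^2u&=\Delta\Big(\nabla F\big(u_*+\pi_{\eta|t|^{-1/4}}(u-u_*)\big)\Big),\\
u(t_{k_0})&=\chi_1u_*(t_{k_0})+\Lambda^{k_0}\zeta(\Lambda^{k_0}\cdot).
\end{aligned}
\end{equation}
The nonlinearity is globally Lipschitz for each $t<0$ and is $O(|t|^{-3/4})$. So $u$ exists on $[t_{k_0},0)$, depends continuously on $\zeta$, and satisfies $|u|\le C|t|^{-1/4}$.

For $k\ge k_0$ and $t\in I$, put $\phi_k(t)=\Lambda^{-k}(u-u_*)(\Lambda^{-4k}t)$. We regard it as a function on $\BB$ with all distances multiplied by $\Lambda^k$, and use $r$ and $\Delta$ for the rescaled quantities. The functions $\phi_k$ are uniformly bounded, and
\begin{equation}\label{duh}
\phi_k(t)=e^{-(t+1)\Delta^2}\phi_k(-1)+\int_{-1}^t\Delta e^{-(t-\tau)\Delta^2}\mathcal N(\phi_k)\,d\tau+O(\Lambda^{-k/2})
\end{equation}
in $L^\infty$, where $\mathcal N(\phi)=N(u_*+\pi_{\eta|\tau|^{-1/4}}\phi)-N(u_*)$.

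To see this, note first that the lower order part of $F$ contributes $O(\Lambda^{-k})$. It remains to check that $u_*$ satisfies the Duhamel formula for $N$ on the rescaled manifold, up to $O(\Lambda^{-k/2})$. Where $r\le\Lambda^{k/2}$, this follows from the comparison with the Euclidean kernels. Where $r\ge\Lambda^{k/2}$, every term of that formula is $O(\Lambda^{-k/2})$, by \eqref{K1} and the decay of $Q$.

The same splitting shows that $\chi\phi_k$ satisfies \eqref{duh} on $\R^d$, with an error $O(\Lambda^{-k/2})$ in $\mathcal X$. In the outer region one now uses the weight in the norm. From $|u_*|\le C(1+r)^{-1}$ and $|\pi_a\phi-\phi|\le|\phi|^2/a$ we get
\begin{equation}\label{Nest}
|\mathcal N(\phi)|\le C\eta^2|\phi|+\frac{C|\phi|}{1+r},\qquad
|\mathcal N(\phi)-N'(u_*)\phi|\le C\eta^2|\phi|+\frac{C|\phi|^2}{\eta(1+r)} .
\end{equation}
Put $v_k=\chi\phi_k(-1)$, so that $v_{k_0}=\zeta$. Gr\"onwall's inequality gives $\sup_I\|\chi\phi_k\|_{\mathcal X}\le C(\|v_k\|_{\mathcal X}+2^{-k})$, and then
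\begin{equation}\label{rec}
v_{k+1}=\mathcal Lv_k+e_k,\qquad\|e_k\|_{\mathcal X}\le C\big(\eta^2\|v_k\|_{\mathcal X}+\eta^{-1}\|v_k\|_{\mathcal X}^2+2^{-k}\big).
\end{equation}

{\em Step 2: the choice of $\zeta$.} Let $\tilde e_k(\zeta)$ be the radial retraction of $e_k(\zeta)$ onto the ball of radius $q^k$ in $\mathcal X$. The map
$$
\zeta\mapsto-(P|_{\mathcal Z})^{-1}\sum_{k\ge k_0}\mathcal L^{k_0-k-1}P\tilde e_k(\zeta)
$$
is continuous and its values are $O(q^{k_0})$. By Brouwer's theorem it has a fixed point $\zeta$, which we use from now on.

Define $\tilde v_{k_0}=\zeta$ and $\tilde v_{k+1}=\mathcal L\tilde v_k+\tilde e_k$. Then $P\tilde v_k=-\sum_{j\ge k}\mathcal L^{k-j-1}P\tilde e_j$. The spectral gap at $q$ gives $\|\tilde v_k\|_{\mathcal X}\le C_1q^k$. If $v_k=\tilde v_k$, then by \eqref{rec}
$$
\|e_k\|_{\mathcal X}\le C(\eta^2C_1q^k+\eta^{-1}C_1^2q^{2k}+2^{-k})\le q^k .
$$
Hence $e_k=\tilde e_k$ and $v_{k+1}=\tilde v_{k+1}$. By induction, $\|v_k\|_{\mathcal X}\le C_1q^k$ for all $k\ge k_0$.

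{\em Step 3: removing the truncation.} We now have $|\phi_k|/(1+r)\le Cq^k$ on the whole manifold, because $r\ge c\Lambda^k$ where $\chi\ne1$. Put $\delta_k=\|\phi_k(-1)\|_{L^\infty}$, so that $\delta_{k_0}\le Cq^{k_0}$. By \eqref{duh} and \eqref{Nest},
$$
\sup_I\|\phi_k\|_{L^\infty}\le C(\delta_k+q^k),\qquad\delta_{k+1}\le\big(\tfrac14+C\eta^2\big)\delta_k+Cq^k .
$$
It follows that $\sup_I\|\phi_k\|_{L^\infty}\le Cq^k$, which is less than $\eta$ when $k_0$ is large. So the retraction in \eqref{trunc} is never active, and $u$ solves \eqref{CH}. After a translation in time we obtain \eqref{asym}, with $T=\Lambda^{-4k_0}$ and $\Lambda^{-4\delta}=q$. \hfill$\square$

\subsubsection*{Proof of Corollary \ref{cusp}}
Run the preceding proof on the round sphere $\mathbb S^{n+1}$, with $\mathcal X$ replaced by its subspace of radial functions. The resulting solution depends only on $t$ and on the distance $\varrho$ from $o$. On such functions the Laplacian is $\partial_\varrho^2+n\cot(\varrho)\partial_\varrho$, and the volume element is a constant multiple of $\sin^n(\varrho)\,d\varrho$. The same is true for rotationally invariant functions on the surface in the corollary, so the same function solves \eqref{CH} there. \hfill$\square$

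\end{document}
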